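\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainagain}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized torsion for knots via the Artin action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot has generalized torsion if, in its group, the identity is a non-empty product of conjugates of one non-trivial element. Motegi and Teragaito proved that the torus knot $T_{2,2q+1}$ has infinitely many twisting circles about which every $p$--twisting with $|p|>3$ produces a hyperbolic knot with generalized torsion. We give a short proof, in which the generalized torsion element is read off from Artin's action of the braid group on a free group. The same computation shows that every non-trivial $1$--bridge braid knot has generalized torsion.
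\end{abstract}

\maketitle

\section{Introduction}

An element $g\ne 1$ of a group is a \textit{generalized torsion element} if the identity can be written as a product of one or more conjugates of $g$. No such element exists in a \textit{bi-orderable} group, that is, a group with a total order invariant under multiplication on both sides. Motegi and Teragaito \cite{MT1} conjectured that generalized torsion is the only obstruction to bi-ordering a $3$--manifold group. Cai and Clay \cite{CC} have since found a closed counterexample.

A knot $K\subset S^3$ is said to \textit{have generalized torsion} if $G(K)=\pi_1(S^3-K)$ contains a generalized torsion element. The first hyperbolic examples were $5_2$, due to Naylor and Rolfsen \cite{NR}, and the other negative twist knots, due to Teragaito \cite{Te1}. These have genus one. Examples of higher genus came from the following theorem, which is the subject of this note.

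\begin{theorem}[Motegi--Teragaito \cite{MT2}]\label{main}
For $q\ge 1$, put $K_q=T_{2,2q+1}$. The complement of $K_q$ contains infinitely many unknots $c_n$ $(n\ge 1)$ such that the result $K_{q,n,p}$ of $p$--twisting $K_q$ about $c_n$ is a hyperbolic knot with generalized torsion for all $n\ge 1$ and $|p|>3$.
\end{theorem}

\begin{corollary}[\cite{MT2}]\label{genus}
Hyperbolic knots with generalized torsion have unbounded genus.
\end{corollary}

In \cite{MT2}, $c_n$ is the axis of a closed braid representing $K_q$, and we use braids from the same family. Most of the proof there goes into computing the group of $K_q\cup c_n$: the link is redrawn, an unknotting tunnel is found, and a curve on a genus two handlebody is followed through a long sequence of isotopies until a relator can be read.

Our point is that the relator need not be found. For these braids, each of Artin's relations says that one generator is obtained from another by conjugating by $a$ or by $ab$, for two fixed elements $a$ and $b$. This alone makes $[b,a]$ a generalized torsion element (Section~\ref{sec:group}).

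For hyperbolicity, \cite{MT2} combines a theorem of Hironaka and Kin \cite{HK} on these particular braids with a Dehn surgery result of Deruelle, Miyazaki and Motegi \cite{DMM}. In Section~\ref{sec:twist} we take the number of strands to be prime, so that two divisibility checks replace the former. In place of the latter we quote a general theorem of Ito \cite{Ito} on closed braids. The other facts used in the proof are classical.

Several ingredients have appeared before. Expanding a trivial commutator into conjugates of a non-trivial one is the device of \cite{NR,Te2,MT2}. The test for pseudo-Anosov braids with a prime number of strands is Boyland's; see \cite{Bo}. In work on non-left-orderable surgeries, Liang \cite{Li} computed two-generator presentations in which a longitude is a positive word for three families of $1$--bridge braids, including positive twists of the braids used here. Nie \cite{Nie} went on to study the groups of general $1$--bridge braids. We do not use their computations.

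\section{Commutators in the groups of closed braids}\label{sec:group}

Write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. The braid group $B_N$ acts from the left on the free group $F=\langle x_1,\dots,x_N\rangle$ by
\[
\sigma_j(x_j)=x_jx_{j+1}x_j^{-1},\qquad \sigma_j(x_{j+1})=x_j,\qquad \sigma_j(x_i)=x_i\quad(i\ne j,j+1).
\]
By Artin's theorem \cite[Theorem~2.2]{Bi}, the closure of $\gamma\in B_N$ has group
\[
\langle x_1,\dots,x_N\mid x_i=\gamma(x_i),\ 1\le i\le N\rangle .
\]
(The convention of acting from the right reverses the braid word, which changes only the orientation of the closure.)

For $2\le k\le N$, let $\delta_k=\sigma_1\sigma_2\cdots\sigma_{k-1}$, and let $\rho_k$ be the cycle $(1\ 2\ \cdots\ k)$ in the symmetric group on $N$ letters. Applying $\sigma_{k-1},\dots,\sigma_1$ in turn gives
\begin{equation}\label{eq:delta}
\delta_k(x_i)=
\begin{cases}
x_1\,x_{\rho_k(i)}\,x_1^{-1} & (i\le k),\\
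x_{\rho_k(i)} & (i>k).
\end{cases}
\end{equation}

\begin{proposition}\label{prop:gt}
Let $2\le k\le N$ and $m\in\mathbb Z$. If the closure $K$ of $\gamma=\delta_N^m\delta_k\in B_N$ is a non-trivial knot, then $K$ has generalized torsion.
\end{proposition}

\begin{proof}
By \eqref{eq:delta}, $\delta_N$ agrees with $x_i\mapsto x_{\rho_N(i)}$ up to an inner automorphism. Hence there is $a\in F$ such that $\delta_N^m(x_i)=a\,x_{\rho_N^m(i)}\,a^{-1}$ for all $i$. Put $b=x_{\rho_N^m(1)}$ and $\pi=\rho_N^m\rho_k$. Applying $\delta_N^m$ to \eqref{eq:delta}, we see that the relations $x_i=\gamma(x_i)$ of $G(K)$ read
\begin{equation}\label{eq:rel}
x_{\pi(i)}=x_i^{\,ab}\quad(i\le k),\qquad\qquad x_{\pi(i)}=x_i^{\,a}\quad(i>k).
\end{equation}

Since $K$ is a knot, $\pi$ is an $N$--cycle. Start at the generator $b$ and apply \eqref{eq:rel} $N$ times. We pass through every $x_i$, so $a$ and $b$ generate $G(K)$. The group of a non-trivial knot is non-abelian, and therefore $[b,a]\ne1$.

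After the $N$ steps we are back at $b$. Thus $b=b^{h_1\cdots h_N}$, where each $h_j$ is $a$ or $ab$, and by telescoping,
\[
1=[b,h_1\cdots h_N]=[b,h_N]\,[b,h_{N-1}]^{h_N}\cdots[b,h_1]^{h_2\cdots h_N}.
\]
As $[b,ab]=[b,a]^b$, every factor on the right is a conjugate of $[b,a]$.
\end{proof}

\section{Generalized torsion from twisting $T_{2,2q+1}$ about braid axes}\label{sec:twist}

The full twist $\Delta^2=\delta_N^N$ is central in $B_N$. A braid is \textit{periodic} if some positive power of it is a power of $\Delta^2$. It is \textit{reducible} if it preserves, up to isotopy, a non-empty family of disjoint simple closed curves in the punctured disk, each enclosing more than one and fewer than $N$ punctures. We quote the following results, for $N\ge 3$.

\begin{itemize}
\item[(A)] (Nielsen--Thurston, Eilenberg--Ker\'ekj\'art\'o; see \cite{GM}.) Every braid is periodic, reducible or pseudo-Anosov. A periodic braid is conjugate to a power of $\delta_N$ or of $\delta_N\sigma_1$.
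\item[(B)] (Ito \cite[Theorem~1.3]{Ito}.) If a pseudo-Anosov braid $\gamma$ has Dehornoy floor at least $2$ and its closure is a knot, then this knot is hyperbolic.
\end{itemize}

The condition on the floor means that $\gamma\ge\Delta^4$ or $\gamma\le\Delta^{-4}$ in the Dehornoy order. By the definition of that order, it holds whenever $\Delta^{-4}\gamma$ or $\gamma^{-1}\Delta^{-4}$ is a positive word in the $\sigma_j$.

\begin{mainagain}
For $q\ge 1$, put $K_q=T_{2,2q+1}$. The complement of $K_q$ contains infinitely many unknots $c_n$ $(n\ge 1)$ such that the result $K_{q,n,p}$ of $p$--twisting $K_q$ about $c_n$ is a hyperbolic knot with generalized torsion for all $n\ge 1$ and $|p|>3$.
\end{mainagain}

\begin{proof}
Let $N$ be the $n$--th prime greater than $2q+1$, and consider
\[
\delta_N\delta_{2q+1}=(\sigma_1\cdots\sigma_{N-1})(\sigma_1\cdots\sigma_{2q})\in B_N .
\]
Each of $\sigma_{N-1},\dots,\sigma_{2q+1}$ occurs just once. Removing them in this order by Markov destabilizations leaves $\delta_{2q+1}^2\in B_{2q+1}$, so we may identify the closure with $K_q$. Let $c_n$ be the axis of the closed $N$--braid. It is an unknot whose linking number with $K_q$ is $N$, so the links $K_q\cup c_n$ are mutually distinct. Twisting about the axis inserts full twists. Hence the knot $K_{q,n,p}$ is the closure of
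\[
\gamma_p=\Delta^{2p}\delta_N\delta_{2q+1}=\delta_N^{\,pN+1}\delta_{2q+1}.
\]

\begin{claim}\label{cl:pA}
The braid $\gamma_p$ is pseudo-Anosov.
\end{claim}

\begin{proof}
Suppose that $\gamma_p$ is reducible, and take the orbit of one reducing curve. Its members all enclose the same number $w$ of punctures, so distinct members are not nested. As $\gamma_p$ permutes the punctures transitively, these curves partition them. Thus $w$ divides the prime $N$, although $1<w<N$.

Suppose that $\gamma_p$ is periodic. The braid $\delta_N\sigma_1$ fixes a puncture and $\gamma_p$ does not, so $\gamma_p$ is conjugate to a power of $\delta_N$. Then $N-1$ divides its exponent sum $(pN+1)(N-1)+2q$, although $0<2q<N-1$. The claim follows from (A).
\end{proof}

\begin{claim}\label{cl:hyp}
The knot $K_{q,n,p}$ is hyperbolic for $p\ge2$ and for $p\le-3$.
\end{claim}

\begin{proof}
We have
\[
\Delta^{-4}\gamma_p=\delta_N^{(p-2)N+1}\delta_{2q+1},\qquad
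\gamma_p^{-1}\Delta^{-4}=(\sigma_{2q+1}\cdots\sigma_{N-1})\,\delta_N^{(-p-2)N-2}.
\]
The first word is positive for $p\ge2$, and the second for $p\le-3$. Now apply (B) and Claim~\ref{cl:pA}.
\end{proof}

For $|p|>3$, the knot $K_{q,n,p}$ is therefore hyperbolic, and in particular non-trivial. It has generalized torsion by Proposition~\ref{prop:gt} with $m=pN+1$ and $k=2q+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{genus}]
A knot which is the closure of a positive $N$--braid of length $e$ has genus $(e-N+1)/2$ \cite{St}. For $p>3$, the genus of $K_{q,n,p}$ is thus $q+pN(N-1)/2$.
\end{proof}

\section{Further examples}

The two remarks below are not needed for Theorem~\ref{main}.

\begin{remark}
Up to reversing the word, the braids $\delta_N^m\delta_k$ are the $1$--bridge braids, with any number of full twists added. So Proposition~\ref{prop:gt} applies to every non-trivial $1$--bridge braid knot. For example, the $(-2,3,2s+5)$--pretzel knot $(s\ge1)$ is the closure of $\delta_3^5\delta_2^{2s}$. By the duality of T--links \cite{BK}, it is also the closure of $\delta_{2s+5}^2\delta_5$. Hence it has generalized torsion, which is shown in \cite[Section~4]{MT2} by a separate computation.
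\end{remark}

\begin{remark}
The circles constructed in \cite{MT2} are the axes of $\gamma_0=\delta_N\delta_{2q+1}$ for all $N\ge2q+3$. We used primality only in Claim~\ref{cl:pA}, and the following count proves that claim for every such $N$. Full twists do not affect the Nielsen--Thurston type, so we may take $p=0$.

Name the strands of $\gamma_0$ by their initial positions. In the factor $\delta_N$, strand $1$ crosses every other strand once. In the factor $\delta_{2q+1}$, strand $2$ crosses the strands $3,\dots,2q+2$. These are its $q$ predecessors and $q$ successors in the cycle
\[
\pi=(1\ \ 3\ \cdots\ 2q+1\ \ 2\ \ 4\ \cdots\ 2q+2\ \ 2q+3\ \cdots\ N).
\]
Now relabel the strands by $\mathbb Z/N$ along this cycle, and divide $\mathbb Z/N$ into the arc $I=\{-q,\dots,q\}$ and the complementary arc $J$. Both have at least two elements. A crossing of $\gamma_0$ between $i$ and $j$ contributes to the pure braid $\gamma_0^N$ one crossing between $i+r$ and $j+r$ for each $r\in\mathbb Z/N$. So the linking number $\ell(s)$ of the strands $0$ and $s\ne0$ of $\gamma_0^N$ is $2$ for $s\in I$ and $1$ for $s\in J$. As $\ell$ is not constant, $\gamma_0$ is not periodic.

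If $\gamma_0$ were reducible, the invariant partition in the proof of Claim~\ref{cl:pA} would consist of the residue classes modulo a divisor $d$ of $N$ with $2\le d\le N/2$. The strands in a class travel in a common tube, so for $d\nmid s$ the value $\ell(s)$ would depend only on $s$ modulo $d$. But one of $I$ and $J$ has at least $N/2$ elements and meets every class, while the other contains some $s$ with $d\nmid s$. This is a contradiction.
\end{remark}

\end{document}
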